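\documentclass[10pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\tor}{\mathfrak{t}}
\newcommand{\bil}{\mathsf{b}}
\newcommand{\St}{\widetilde{S}}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\Log}{Log}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title[Dilogarithm identities and scaling dimensions]
{Dilogarithm identities for conformal field theories\\ and generalized minors: the scaling dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

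\begin{document}

\begin{abstract}
Kuniba and Nakanishi conjectured in 1992 that the dilogarithm identities for the central charges of parafermion theories extend to all dominant weights of level $\ell$, where they give the scaling dimensions. We prove this conjecture for every simple Lie algebra and every level, singular weights included. We also prove a functional version, which evaluates the dilogarithm sum over one period of a complex solution of the restricted T-system in terms of its monodromy.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Dilogarithm identities and scaling dimensions}

Write $\ii=\sqrt{-1}$, and let $\Log$ be the logarithm with imaginary part in $(-\pi,\pi]$. Continue $F(v)=\Li_2(1-e^v)$ analytically from $v=0$. The residues of $\dd F=-v\,\dd\log(1-e^v)$ lie in $2\pi\ii\Z$, so $F$ is well defined with values in $\C/4\pi^2\Z$. It satisfies
\begin{align}
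F(v)+v\Log(1-e^v)&=\frac{\pi^2}{6}-\Li_2(e^v)&&(\re v<0),\label{eq:euler}\\
F(v+2\pi\ii k)&=F(v)-2\pi\ii k\log(1-e^v)&&(k\in\Z,\ e^v\ne1).\label{eq:shift}
\end{align}
For $e^\phi+e^v=1$, the function $L(\phi,v)=F(v)+\frac12\phi v$ is the analytic continuation of the Rogers dilogarithm of $e^\phi$ \cite{Zag}.

Let $\g$ be a simple Lie algebra of type $X_r$, with simple roots $\alpha_a$ and fundamental weights $\Lambda_a$ ($a\in I$), Weyl vector $\rho$, root lattice $\mathsf Q$ and dual Coxeter number $h^\vee$. Long roots have $(\alpha|\alpha)=2$. Fix a level $\ell\ge1$, let $P_\ell$ be the set of dominant integral weights with $(\Lambda|\text{highest root})\le\ell$, and put
\[
N=\ell+h^\vee,\qquad t_a=2/(\alpha_a|\alpha_a),\qquad \ell_a=t_a\ell .
\]
For $z$ in the complex span of the weights, let $Q^{(a)}_m(z)$ be the character of the Kirillov--Reshetikhin module of highest weight $m\Lambda_a$, evaluated at $\exp(-2\pi\ii(z+\rho)/N)$. (In \cite{KN} it is defined by a fermionic formula, which gives the same function \cite{Nakaj,Her,DK}.) Call $z$ \emph{regular} if $Q^{(a)}_m(z)\neq0$ for all $a$ and $1\le m\le\ell_a$, and \emph{singular} otherwise. For regular $z$ and $1\le m<\ell_a$, put
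\[
v^{(a)}_m=\Log\frac{Q^{(a)}_{m-1}Q^{(a)}_{m+1}}{(Q^{(a)}_m)^2},\qquad
w^{(a)}=\Log Q^{(a)}_{\ell_a-1}-\Log Q^{(a)}_{\ell_a},
\]
and define, following \cite[Eqs.~(12), (13)]{KN},
\begin{gather}
\frac{\pi^2}{6}c(z)=\sum_{a,m}F(v^{(a)}_m)+\frac12\sum_{a,m,b,k}K^{mk}_{ab}v^{(a)}_mv^{(b)}_k,\label{eq:c}\\
K^{mk}_{ab}=(\alpha_a|\alpha_b)\Bigl(\min(t_bm,t_ak)-\frac{mk}{\ell}\Bigr),\notag\\
\lambda(z)=\frac1{2\pi\ii}\sum_a\Bigl(\sum_m mv^{(a)}_m+\ell_aw^{(a)}\Bigr)\alpha_a .\label{eq:lambda}
\end{gather}
Here $F$ is taken on its branch over $-\pi<\im v\le\pi$. The sum \eqref{eq:c} is a sum of Rogers dilogarithms plus a logarithmic correction, which vanishes at the positive solution of the constant Y-system.

\begin{conjecture}[\cite{KN}]\label{conj}
For regular $z$, define $\mathcal N(z)$ by
\begin{equation}\label{eq:KN}
c(z)=\frac{\ell\dim\g}{N}-r-24\bigl(\Delta^z_{\lambda(z)}+\mathcal N(z)\bigr),\qquad
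\Delta^z_\lambda=\frac{(z|z+2\rho)}{2N}-\frac{(\lambda|\lambda)}{2\ell}.
\end{equation}
Let $\Lambda\in P_\ell$. If $\Lambda$ is regular, then $\mathcal N(\Lambda)\in\Z$. If $\Lambda$ is singular, then as $z$ approaches $\Lambda$ through regular points, $\mathcal N(z)$ stays bounded and accumulates only at integers.
\end{conjecture}

The number $\ell\dim\g/N-r$ is the central charge of the parafermion theory, and the $\Delta^\Lambda_\lambda$ are its scaling dimensions modulo $\Z$. The weight $\Lambda=0$ corresponds to the central charge identity of Bazhanov, Kirillov and Reshetikhin. That identity was proved by Nakanishi \cite{Nak} in the simply laced case and by Inoue, Iyama, Keller, Kuniba and Nakanishi \cite{IIKKN} in the other cases.

For other weights, Kirillov treated $\mathfrak{sl}_2$ at odd level \cite{Kir95}, and evaluated related sums in type $A$ at multiples of $\rho$ \cite{Kir92}. Nahm solved the equations in type $A$ \cite{Nahm}. Lee proved that in the simply laced case all solutions give torsion elements of the Bloch group \cite{Lee}; this does not identify the values. The general statement is recorded as a conjecture in Mizuno's recent paper \cite{Miz}.

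\begin{example}
Let $\g=\mathfrak{sl}_2$, $\ell=3$ and $\Lambda=2\Lambda_1$. Then $Q_1=Q_2=(1-\sqrt5)/2$ and $Q_3=1$. One finds $c(\Lambda)=-44/5$, $\lambda(\Lambda)=3\alpha_1$ and $\Delta^\Lambda_{\lambda(\Lambda)}=-13/5$. Hence $\mathcal N(\Lambda)=3$.
\end{example}

\subsection{Functional dilogarithm identities}

Put $t=\max_at_a$ and $d_a=t/t_a$. Choose $\epsilon_a\in\{0,1\}$ with $\epsilon_a-\epsilon_b\equiv\min(d_a,d_b)\pmod 2$ for adjacent nodes $a\sim b$. The \emph{T-system} \cite{KNS} has variables $T^{(a)}_m(u)$, where $u-d_a(m-1)\in\epsilon_a+2\Z$, and relations
\begin{equation}\label{eq:T}
T^{(a)}_m(u-d_a)T^{(a)}_m(u+d_a)=T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)+\prod_{b\sim a}R^{ab}_m(u),
\end{equation}
with $T^{(a)}_0=1$. If $t_b\ge t_a$, then $R^{ab}_m(u)=T^{(b)}_{t_bm/t_a}(u)$. If $t_b<t_a$, split the $m$ integers $u-m+1,u-m+3,\dots,u+m-1$ into classes modulo $2t$. A class with $k$ elements and midpoint $u'$ then contributes a factor $T^{(b)}_k(u')$ to $R^{ab}_m(u)$. The $u$-independent form of \eqref{eq:T} is the \emph{Q-system}.

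A \emph{level $\ell$ solution} is a family of nonzero complex numbers $T^{(a)}_m(u)$, $1\le m\le\ell_a$, satisfying \eqref{eq:T} in this range with $T^{(a)}_{\ell_a+1}=0$. The usual boundary condition $T^{(a)}_{\ell_a}=1$ is a special case.

Suppose that the solution has period $2p$ in $u$. Choose logarithms $\tau^{(a)}_m(u)$ of period $2p$, with $\tau^{(a)}_0=0$. We shall see that $T^{(a)}_{\ell_a}$ has period $2d_a$, and we require the same of $\tau^{(a)}_{\ell_a}$. Let $\phi^{(a)}_m(u)$ and $v^{(a)}_m(u)$ be the resulting logarithms of the monomials
\[
\frac{\prod_{b\sim a}R^{ab}_m(u)}{T^{(a)}_m(u-d_a)T^{(a)}_m(u+d_a)}\quad\text{and}\quad
\frac{T^{(a)}_{m-1}(u)T^{(a)}_{m+1}(u)}{T^{(a)}_m(u-d_a)T^{(a)}_m(u+d_a)} .
\]
These are $Y/(1+Y)$ and $1/(1+Y)$ for the associated solution $Y$ of the Y-system. Define
\begin{equation}\label{eq:S}
S=\sum_{a,u}\sum_{m=1}^{\ell_a-1}L\bigl(\phi^{(a)}_m(u),v^{(a)}_m(u)\bigr)
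+\frac12\sum_{a,u}\phi^{(a)}_{\ell_a}(u)\bigl(\tau^{(a)}_{\ell_a-1}(u)-\tau^{(a)}_{\ell_a}(u+d_a)\bigr),
\end{equation}
where $u$ runs in each term over the $p$ residues modulo $2p$ of the appropriate parity. The second sum vanishes when all $\tau^{(a)}_{\ell_a}=0$.

The value of $S$ is governed by a conjugacy class. Let $G$ be the simply connected complex group of type $X_r$ if $\g$ is simply laced, and of type $A_{2r-1},D_{r+1},E_6,D_4$ if $X_r=B_r,C_r,F_4,G_2$ respectively. Let $\sigma$ be a pinned automorphism of $G$ of order $t$. Identify $I$ with the set of $\sigma$-orbits on the node set $J$ of $G$; the orbit $a$ has $d_a$ elements, no two of them adjacent.

Choose a representative of each orbit $a$ and put it in $J_{\epsilon_a}$, in such a way that neither $J_0$ nor $J_1$ contains adjacent nodes. Define $J_j$ for $j\in\Z$ by $J_{j+2}=\sigma(J_j)$. With $\iota_i\colon SL_2\to G$ the root homomorphisms, put
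\begin{equation}\label{eq:M}
\gamma_j=\prod_{i\in J_j}\iota_i\begin{pmatrix}y_{i,j}&-1\\1&0\end{pmatrix},\qquad
M=\gamma_1\cdots\gamma_{2p}\,\sigma^p\in G\rtimes\langle\sigma\rangle,
\end{equation}
where $y_{i,j}=T^{(a)}_1(j)$ for $i\in a$. We call $M$ the \emph{monodromy}. The Cartan subalgebra $\tor$ of $G$ is identified with its dual by the invariant form $(\,,)$ for which roots have square length $2$.

\subsection{Main result}

\begin{theorem}\label{thm:A}
Let a level $\ell$ solution have period $2p$, where $p$ divides $tN$, and put $n=tN/p$. Then $M^n$ is central, $T^{(a)}_{\ell_a}$ has period $2d_a$, and $M$ is $G$-conjugate to $e^{2\pi\ii\mu/n}\sigma^p$ for some $\sigma^p$-invariant weight $\mu$ of $G$. For any such $\mu$ and any logarithms as above,
\begin{equation}\label{eq:main}
\frac{6}{\pi^2}S\equiv p(\dim\g-r)-\frac{12(\mu,\mu)}{n}\pmod{24}.
\end{equation}
\end{theorem}

\begin{theorem}\label{thm:B}
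Conjecture \ref{conj} holds for every $\g$ and every $\ell\ge1$. Moreover, let $\Lambda\in P_\ell$ be regular and use arbitrary branches for the logarithms $v^{(a)}_m$ and $w^{(a)}$. Then $\lambda(\Lambda)\in\Lambda+\mathsf Q$ and
\[
c(\Lambda)\equiv\frac{\ell\dim\g}{N}-r-24\Delta^\Lambda_{\lambda(\Lambda)}\pmod{24}.
\]
\end{theorem}

\begin{example}
(i) Let $\g$ be simply laced, $T^{(a)}_\ell=1$ and $p=N$. Then one can take $\mu=\rho$, and the right side of \eqref{eq:main} is $h^\vee r(\ell-1)$. This is the value in the functional identity of \cite{Nak} for the pair $(X_r,A_{\ell-1})$, summed over one parity class. At the full period $p=N$ the value carries no information on the scaling dimensions. They appear at shorter periods.

(ii) Let $\g=\mathfrak{sl}_2$, $\ell=7$ and $p=3$. A generic point of the surface $y_1y_2y_3-y_1-y_2-y_3=-1$ gives a level $7$ solution in which $T_1$ takes the values $y_1,y_2,y_3$ periodically. Here $n=3$ and $\mu=\alpha_1$, so $6S/\pi^2\equiv-2$ on this whole family, which contains no positive solution.
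\end{example}

\begin{remark}
The theorems are congruences, as the multivaluedness of $L$ requires, and we do not compute the integer $\mathcal N(\Lambda)$. For positive solutions, \cite{Nak,IIKKN} give exact equalities. We do not treat the pairs of Dynkin diagrams in \cite{Nak} with no member of type $A$, nor periodic solutions of the Y-system that do not lift to periodic solutions of the T-system.
\end{remark}

The proof draws on the following earlier work.
\begin{itemize}
\item[(i)] Q-systems and T-systems were realized by generalized minors by Williams \cite{Wil} and Francone--Leclerc \cite{FL}. Shen--Weng \cite{SW} interpreted Zamolodchikov periodicity as a rotation of flags.
\item[(ii)] Mizuno \cite{Miz} classified the fixed points of this rotation in all types, using twisted Steinberg sections. He observed that they give local systems on lens spaces. Section \ref{sec:minors} is close to \cite{FL,Miz}; we prove there what we need.
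\item[(iii)] Differentiating a dilogarithm sum and evaluating it in a degenerate limit is the method of Frenkel--Szenes \cite{FS}, Chapoton \cite{Cha} and Nakanishi \cite{Nak}.
\end{itemize}
The deformation in (iii) cannot be applied directly, because a constant solution is isolated among constant restricted solutions. Our new step is to drop the restriction and continue the sum through the rows on which $T^{(a)}_m$ vanishes. After a small perturbation, the sum can be compared with its behavior as $m\to\infty$, where the monodromy becomes visible. Neither the periodicity theorem nor the known central charge identities are used.

Section \ref{sec:minors} rewrites the T-system in terms of minors. Section \ref{sec:strips} studies dilogarithm sums over strips of rows and their continuation across zeros. Section \ref{sec:proof} proves the two theorems.

\section{Reformulation by generalized minors}\label{sec:minors}

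\subsection{Preliminaries}

Let $H$ be the maximal torus of $G$, let $B=HU$ and $B^-=HU^-$ be the standard Borel subgroups, and let $W$ be the Weyl group. Write $\alpha_i,\omega_i,s_i$ ($i\in J$) for the simple roots, fundamental weights and simple reflections, and $\mathsf Q_G\subset\mathsf P_G$ for the root and weight lattices. We identify the weight space of $\g$ with $\tor^\sigma$ by
\[
\alpha_a=\sum_{i\in a}\alpha_i,\qquad\Lambda_a=\sum_{i\in a}\omega_i .
\]
Then $(\,,)=t(\,|\,)$ on $\tor^\sigma$, $\rho=\sum_i\omega_i$ and $\mathsf Q=\mathsf Q_G^\sigma$. The roots of $\g$ are the sums over $\sigma$-orbits of roots of $G$.

The elements $\bar s_i=\iota_i\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$ define a lift $\bar w_0$ of the longest element, and $\bar w_0^2=e^{2\pi\ii\rho}$ is central of order at most $2$. Let $W_j$ be generated by the commuting reflections $s_i$, $i\in J_j$, and let $\mathsf s_j$ be their product. We use three known facts.

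\smallskip
(A) For every $j$, the word $\mathsf s_{j+1}\cdots\mathsf s_{j+th^\vee}$ is a reduced word for $w_0$. This is the theorem of \cite{FO} on compatible readings of the twisted Auslander--Reiten quiver, for the height function $i\mapsto\max\{k\le j+th^\vee\mid i\in J_k\}$. The vertices of that quiver are the $(i,k)$ with $i\in J_k$ and $j<k\le j+th^\vee$, because $J_{k+th^\vee}$ is the image of $J_k$ under $-w_0$.

(B) Every semisimple element of $G\sigma^p$ is $G$-conjugate to some $e^x\sigma^p$ with $x\in\tor^{\sigma^p}$. The vector $x$ is determined exactly up to $W^{\sigma^p}$ and translation by $2\pi\ii\operatorname{pr}(\mathsf Q_G)$, where $\operatorname{pr}$ is the orthogonal projection to $\tor^{\sigma^p}$. Semisimple classes are closed. Two elements have conjugate semisimple parts if and only if all invariant regular functions agree on them. See \cite{DM,Moh}.

(C) The characters $Q^{(a)}_m$ satisfy the Q-system. The normalized character $e^{-m\Lambda_a}Q^{(a)}_m$ is a polynomial in the $e^{-\alpha_b}$ with constant term $1$, and it converges as a formal power series when $m\to\infty$ \cite{Nakaj,Her}.

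\subsection{Minors and the T-system}

Let $\mathcal Y_p\cong\C^{rp}$ be the space of families $y=(y_{i,j})_{j\in\Z,\,i\in J_j}$ with $y_{\sigma^pi,j+2p}=y_{i,j}$. Define $\gamma_j$ and $M$ by \eqref{eq:M}, and $g_j$ by $g_0=1$ and $g_j=g_{j-1}\gamma_j$. Each factor of $\gamma_j$ is an element of the root subgroup of $\alpha_i$ times $\bar s_i$. By periodicity and (A),
\begin{equation}\label{eq:g}
g_{j+2p}=Mg_j\sigma^{-p},\qquad g_j^{-1}g_{j+th^\vee}\in U\bar w_0=\bar w_0U^- .
\end{equation}
Let $D_i$ be the principal minor, that is, the regular function on $G$ equal to $\omega_i(h)$ on $U^-hU$ for $h\in H$. For $\xi\in\operatorname{Lie}G$ fixed by $M$, put
\[
D_i(j,k)=D_i(g_j^{-1}e^\xi g_k),\qquad(j,k)\in\Z^2 .
\]
Unless stated otherwise, $\xi=0$. We call $k-j$ the \emph{height} of the vertex $(j,k)$. By \eqref{eq:g}, $D_{\sigma^pi}(j+2p,k+2p)=D_i(j,k)$.

Multiplying by $\gamma_j$ on either side does not change $D_i$ if $i\notin J_j$. So, for $i\in a$, the function $D_i(j,k)$ is constant on the \emph{$i$-blocks}
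\[
[j,j+2d_a)\times[k,k+2d_a),\qquad i\in J_j\cap J_k .
\]
We label this block by $(a,m,u)$, where $m=(k-j)/2d_a$ and $u=(j+k)/2+d_a$. A vertex of height $2tl$ lies in a block with $m=t_al$.

The \emph{square} $(j,k)$ has height $k-j$ and corners
\[
V^-=(j,k-1),\quad V'=(j-1,k-1),\quad V''=(j,k),\quad V^+=(j-1,k).
\]
Its \emph{colors} are the nodes $i\in J_j\cap J_k$.

\begin{lemma}\label{lem:minor}
(i) For every square, every color $i$ and every $\xi$,
\begin{equation}\label{eq:square}
D_i(V')D_i(V'')=D_i(V^-)D_i(V^+)+\prod_{i'\sim i}D_{i'}(V').
\end{equation}
(ii) For $\xi=0$, we have $D_i=1$ at height $0$ and $D_i=\omega_i(e^{2\pi\ii\rho})$ at height $-2th^\vee$.
\end{lemma}

\begin{proof}
(i) Let $g=g_j^{-1}e^\xi g_{k-1}$, and let $D_{00},D_{10},D_{01},D_{11}$ be the values of $D_i$ at $g$, $\bar s_i^{-1}g$, $g\bar s_i$, $\bar s_i^{-1}g\bar s_i$. With $y=y_{i,j}$ and $y'=y_{i,k}$ we have $D_i(V^-)=D_{00}$ and
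\begin{gather*}
D_i(V')=yD_{00}-D_{10},\qquad D_i(V'')=y'D_{00}+D_{01},\\
D_i(V^+)=yy'D_{00}+yD_{01}-y'D_{10}-D_{11}.
\end{gather*}
So \eqref{eq:square} is the identity $D_{00}D_{11}-D_{10}D_{01}=\prod_{i'\sim i}D_{i'}(g)$ of \cite[Theorem 1.17]{FZ}.

(ii) The first claim is clear. By \eqref{eq:g}, $g_j^{-1}g_{j-2th^\vee}\in U^-\bar w_0^{-2}U$.
\end{proof}

Let $\xi=0$, and denote the value on the block $(a,m,u)$ by $T^{(a)}_m(u)$. Then $T^{(a)}_0=1$ and $T^{(a)}_1(j)=y_{i,j}$. At a square of positive height, $D_{i'}(V')$ belongs to the block recording the indices $l$ with $i'\in J_l$ and $j<l<k$. Thus \eqref{eq:square} is exactly \eqref{eq:T}, with $m=(k-j)/2d_a$ and $u=(j+k)/2$. By induction on the height, a solution of \eqref{eq:T} with these initial values agrees with the minors as long as the values at the corners $V^-$ are nonzero.

For $x\in\tor^\sigma$, write $Q^{(a)}_m[x]$ for the character evaluated by $e^\beta\mapsto e^{(\beta,x)}$. Define $y[x]\in\mathcal Y_1$ by $y_{i,j}=Q^{(a)}_1[x]$ for $i\in a$. At $y[x]$ we have
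\begin{equation}\label{eq:TQ}
T^{(a)}_m(u)=Q^{(a)}_m[x]\qquad(m\ge0).
\end{equation}
This holds for real $x$, where the characters are positive, and hence for all $x$. Since $\mathcal Y_1\subset\mathcal Y_p$, no minor of nonnegative height vanishes identically on $\mathcal Y_p$.

\subsection{Generic monodromy}

Call $y\in\mathcal Y_p$ \emph{generic} if $M=\kappa e^x\sigma^p\kappa^{-1}$ with $\kappa\in G$ and $x\in\tor^{\sigma^p}$, where $\re(\alpha_i,x)>0$ for all $i$, and $g_j^{-1}\kappa,\ \kappa^{-1}g_j\in B^-B$ for all $j$. Let $\Omega_p\subset\mathcal Y_p$ be the Zariski open set on which $M^t\in G$ is regular semisimple. It contains the generic points.

\begin{lemma}\label{lem:generic}
The generic points contain a dense open subset of $\mathcal Y_p$.
\end{lemma}

\begin{proof}
We use a gauge argument in the manner of Steinberg's cross-section (cf.\ \cite{HL}). Let $C_j=U^-\gamma_jU^-$, which is independent of $y$ and has dimension $\dim U+|J_j|$. Let $\mathcal G$ be the irreducible variety of sequences $c_j\in C_j$ with $c_{j+2p}=\sigma^p(c_j)$. Sequences $n_j\in U^-$ with the same periodicity act by $c_j\mapsto n_{j-1}c_jn_j^{-1}$, and this conjugates the monodromy $c_1\cdots c_{2p}\sigma^p$.

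If $(n_j)$ takes $\gamma(y)$ to $\gamma(y')$, then $n_j\bar w_0U^-=\bar w_0U^-$ by \eqref{eq:g}, so $n_j=1$. Hence the action map $(U^-)^{2p}\times\mathcal Y_p\to\mathcal G$ is injective. The dimensions agree, so it is dominant.

\emph{Eigenvalues.} The cell $C_j$ contains $\prod_{i\in J_j}\iota_i\left(\begin{smallmatrix}e^{b_i}&-1\\0&e^{-b_i}\end{smallmatrix}\right)$. If $b_i=d_a(\omega_i,\rho)$ for $i\in a$, the $t$-th power of the monodromy lies in $e^{pt\rho}U$. It is then regular semisimple, and no root has modulus $1$ on it. This condition is open, so it holds for some $y$. The product of $|\alpha(M^t)|^2-1$ over all roots $\alpha$ is real analytic on the connected manifold $\Omega_p$, so the condition holds on a dense open set.

For such $y$, the element $M$ normalizes the maximal torus containing $M^t$, and also the Borel subgroup whose roots have modulus greater than $1$ on $M^t$. Thus $M=\kappa e^x\sigma^p\kappa^{-1}$ with $\re(\alpha_i,x)>0$.

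\emph{Transversality.} Call $c\in\mathcal G$ bad if there are flags $\mathcal F_j\in G/B$, not all in the open $U^-$-orbit, with $\mathcal F_{j+2p}=\sigma^p(\mathcal F_j)$ and $c_j\mathcal F_j=\mathcal F_{j-1}$. Fix the orbits $O_j=U^-w_{(j)}B/B$ containing the $\mathcal F_j$. For a given $\mathcal F_j\in O_j$, let $E_j=\{c_j\in C_j\mid c_j\mathcal F_j\in O_{j-1}\}$. By $U^-$-equivariance, the variety of pairs $(c,\mathcal F)$ with these orbits is empty or has dimension
\[
\sum_{j=1}^{2p}(\dim O_j+\dim E_j-\dim O_{j-1})=\sum_{j=1}^{2p}\dim E_j .
\]
This is less than $\dim\mathcal G$ unless every $E_j$ is dense in $C_j$. In that case $w_{(j-1)}$ is the shortest element of $W_jw_{(j)}$ for every $j$. By periodicity, all $w_{(j)}$ then have the same length. So they are all equal and have no left descent, which means that they equal $1$.

The bad locus is therefore gauge invariant and of smaller dimension, and $\gamma(y)$ is not bad for $y$ in a dense Zariski open set. The flags $\kappa B$ and $\kappa\bar w_0B$ are fixed by $M$. Applying the above to their translates by $g_j^{-1}$ gives $g_j^{-1}\kappa\in B^-B$ and $g_j^{-1}\kappa\bar w_0\in B^-B$ for all $j$. By \eqref{eq:g}, the second statement for $j+th^\vee$ says that $\kappa^{-1}g_j\in B^-B$.
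\end{proof}

For generic $y$, let $\chi^-(j),\chi^+(j)\in\tor$ be logarithms of the $H$-components of $g_j^{-1}\kappa$ and $\kappa^{-1}g_j$. We choose them so that $(\omega_i,\chi^\pm(j))=(\omega_i,\chi^\pm(j-1))$ for $i\notin J_j$, and
\begin{equation}\label{eq:chi}
\chi^\pm(j+2p)=\sigma^p\chi^\pm(j)\pm x .
\end{equation}
This is possible by \eqref{eq:g}. Let $\xi=\operatorname{Ad}(\kappa)\eta$ with $\eta\in\tor^{\sigma^p}$. Write $g_{k+2ptq}=\kappa e^{tqx}\kappa^{-1}g_k$ and expand over the weights of the $i$-th fundamental representation. The highest weight dominates, so for some $\delta>0$,
\begin{equation}\label{eq:asym}
D_i(j,k)=e^{(\omega_i,\,\chi^-(j)+\chi^+(k)+\eta)}\bigl(1+O(e^{-\delta(k-j)})\bigr)\qquad(k-j\to\infty),
\end{equation}
locally uniformly in $\eta$.

\subsection{Monodromy of finite order}

\begin{lemma}\label{lem:central}
For a level $\ell$ solution of period $2p$ with $np=tN$, the element $M^n$ is central in $G$.
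\end{lemma}

\begin{proof}
Define $w(j,k)\in W$ by $g_j^{-1}g_k\in B^-w(j,k)B$. Then
\[
w(j,k)\in w(j,k-1)W_k\cap W_{j+1}w(j+1,k).
\]
At height $2t\ell$ all minors are nonzero, so $w(j,j+2t\ell)=1$. We claim that
\[
w(j,j+2t\ell+q)=w_q:=\mathsf s_{j+1}\cdots\mathsf s_{j+q}\qquad(1\le q\le th^\vee).
\]
For $q=1$ this expresses $T^{(a)}_{\ell_a+1}=0$. For $q\ge2$, induction shows that the element equals $w_qw'$ with $w'\in W_{j+q}$ and $w_qw'w_q^{-1}\in W_{j+1}$. If $s_i$ occurred in $w'$, the root $w_{q-1}\alpha_i$ would be negated by an element of $W_{j+1}$. It would then equal $\pm\alpha_{i'}$ with $i'\in J_{j+1}$. This contradicts (A), since the inversion roots of a reduced word are positive and distinct. So $w'=1$, proving the claim.

Taking $q=th^\vee$ gives $g_j^{-1}g_{j+2t\ell+th^\vee}\in\bar w_0B=B^-\bar w_0$ for all $j$. Extend the product by $th^\vee$ factors, once on the right and once on the left. By \eqref{eq:g} we obtain
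\[
h_j:=g_j^{-1}g_{j+2tN}\in B^-\cap B=H .
\]
Periodicity gives $h_j=\gamma_j^{-1}h_{j-1}\gamma_j$. Since $y_{i,j}\ne0$, this forces $\alpha_i(h_{j-1})=1$ for $i\in J_j$, and then $h_j=h_{j-1}$. Hence $M^n=h_0$ is central.
\end{proof}

Whenever $M^n=\zeta$ is central and $np=tN$, we have $D_i(j,k+2tN)=\omega_i(\zeta)D_i(j,k)$. Lemma \ref{lem:minor}(ii) then gives
\begin{equation}\label{eq:top}
D_i=\omega_i(\zeta e^{2\pi\ii\rho})\quad\text{at height }2t\ell .
\end{equation}
Together with (B), this proves the assertions of Theorem \ref{thm:A} that precede \eqref{eq:main}.

\begin{lemma}\label{lem:char}
Let $\ell\ge0$, $\Lambda\in P_\ell$ and $x=-2\pi\ii(\Lambda+\rho)/tN$. Then the monodromy of $y[x]\in\mathcal Y_1$ is conjugate to $e^x\sigma$.
\end{lemma}

\begin{proof}
First let $x\in\tor^\sigma$ be arbitrary and $i\in a$. By \eqref{eq:TQ}, $Q^{(a)}_m[x]$ is the highest weight matrix coefficient of $M^{d_am}$ in the $i$-th fundamental representation. It therefore satisfies the linear recurrence given by the characteristic polynomial of $M^{d_a}$, whose coefficients are Laurent polynomials in the $e^{\Lambda_b}$. Divide the recurrence by $e^{m\Lambda_a}$ and let $m\to\infty$ formally, using (C). This shows that $e^{(\Lambda_a,x)}$ is an eigenvalue of $M^{d_a}$.

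Now let all $\re(\alpha_b,x)$ be large, and let $y[x]$ be generic, with $M$ conjugate to $e^{x'}\sigma$ as in the definition. Such $x$ are dense in this region, because $x\mapsto y[x]$ is dominant. The eigenvalue of largest modulus is $e^{(\Lambda_a,x')}$, and by \eqref{eq:asym} it governs the growth of $Q^{(a)}_m[x]$. At real points the Q-system gives $Q_{m-1}Q_{m+1}\le Q_m^2$, so $|Q^{(a)}_m[x]|\le Q^{(a)}_1[\re x]^m$. Thus
\[
\re(\Lambda_a,x)\le\re(\Lambda_a,x')\le\log Q^{(a)}_1[\re x]=\re(\Lambda_a,x)+o(1)
\]
for all $a$, where $o(1)$ refers to $\min_b\re(\alpha_b,x)\to\infty$. So $\re x'$ also lies deep in the dominant chamber, and all other eigenvalues have modulus less than $|e^{(\Lambda_a,x)}|$. It follows that $e^{(\Lambda_a,x')}=e^{(\Lambda_a,x)}$ for all $a$. This means $x'-x\in2\pi\ii\operatorname{pr}(\mathsf Q_G)$, so $M$ is conjugate to $e^x\sigma$.

By (B) and analytic continuation, the semisimple part of $M$ is conjugate to $e^x\sigma$ for every $x$. For the $x$ in the statement, $0<(\beta|\Lambda+\rho)<N$ for each positive root $\beta$ of $\g$, so $e^{(\beta,x)}\ne1$. The connected centralizer of $e^x\sigma$ is therefore a torus, and the unipotent part of $M$ is trivial.
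\end{proof}

\section{Dilogarithm sums over strips}\label{sec:strips}

\subsection{A symmetric bilinear form}

For integers $l_0<l_1$, the \emph{strip} $[l_0,l_1]$ is the set of vertices with height between $2tl_0$ and $2tl_1$ inclusive. An \emph{array} is a map $\tau$ from the strip to $\tor$ such that $\tau_i:=(\omega_i,\tau)$ is constant on $i$-blocks and $\tau(j+2p,k+2p)=\sigma^p\tau(j,k)$.

A square whose height is on the boundary of the strip meets the strip in a \emph{triangle}, with base $V'V''$ and apex $V^-$ or $V^+$. For such a square $J_j=J_k$. A \emph{cell} is a square inside the strip, or a triangle, together with one of its colors $i$. Sums over cells are taken modulo translation by $(2p,2p)$, so each boundary has $rp$ cells. With $\bar\tau=\frac12(\tau(V')+\tau(V''))$, put
\[
\phi(\tau)=-(\alpha_i,\bar\tau),\qquad
v(\tau)=\begin{cases}(\omega_i,\tau(V^-)+\tau(V^+)-2\bar\tau)&\text{for a square},\\
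(\omega_i,\tau(\text{apex})-\bar\tau)&\text{for a triangle}.\end{cases}
\]
Note that $\phi(\tau)=\sum_{i'\sim i}\tau_{i'}(V')-\tau_i(V')-\tau_i(V'')$.

\begin{lemma}\label{lem:sym}
The form $\bil(\tau,\nu)=\sum_{\mathrm{cells}}\phi(\tau)v(\nu)$ is symmetric.
\end{lemma}

\begin{proof}
Since $\nu_i$ is constant on blocks, the vector $\nu(V^-)+\nu(V^+)-2\bar\nu$ of a square is $\sum_iv(\nu)\alpha_i$, summed over its colors. The same holds for the vector $\nu(\text{apex})-\bar\nu$ of a boundary triangle. Cut every square into two triangles along $V'V''$. Then $\bil(\tau,\nu)$ is the sum, over all triangles with apex $V$, of
\[
-(\bar\tau,\nu(V)-\bar\nu)=(\bar\tau,\bar\nu)-\tfrac12(\tau(V'),\nu(V))-\tfrac12(\tau(V''),\nu(V)).
\]
Each lattice edge in the strip is a side of exactly two triangles, and each of its ends is the apex of one of them. So the sum is symmetric.
\end{proof}

Suppose that the minors in the strip are nonzero, and choose an array with $e^{\tau_i}=D_i$. Put $f=e^\phi$. By \eqref{eq:square}, $f+e^v=1$ on squares. Define
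\[
S[l_0,l_1]=\sum_{\text{squares}}F(v)+\frac12\bil(\tau,\tau)\in\C/4\pi^2\Z .
\]
The following properties are immediate from Lemma \ref{lem:sym}, $\dd F=-v\,\dd\phi$ and \eqref{eq:shift}.
\begin{itemize}
\item[(S1)] In a holomorphic family, $\dd S=\sum_{\text{triangles}}v\,\dd\phi$.
\item[(S2)] If $\nu$ is an array with integral $\nu_i$ and integral $v(\nu)$, then replacing $\tau$ by $\tau+2\pi\ii\nu$ adds $2\pi\ii\sum_{\text{triangles}}\phi(\tau)v(\nu)-2\pi^2\bil(\nu,\nu)$ to $S$.
\item[(S3)] Adding a constant in $2\pi\ii\mathsf P_G^{\sigma^p}$ to $\tau$ does not change $v$, $f$ or $S$.
\item[(S4)] $S[l_0,l_2]=S[l_0,l_1]+S[l_1,l_2]+\sum F(v)$, where the sum is over the cells of height $2tl_1$.
\end{itemize}

\subsection{Walls}

Fix a small $\varepsilon>0$ depending only on $G$. A height $2tl$ is a \emph{wall} if there is a $\sigma^p$-invariant central element $\zeta$ such that $|D_i/\omega_i(\zeta)-1|<\varepsilon$ at all vertices of that height, for all $i$. On a wall, $f$ is close to $1$. We always choose $\tau$ on a wall to be close to a constant in $2\pi\ii\mathsf P_G^{\sigma^p}$. This is possible: $\sigma^p$ permutes a basis of $\mathsf Q_G$, so every invariant class in $\mathsf P_G/\mathsf Q_G$ has an invariant representative.

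Consider a strip whose lower boundary is a wall, and whose upper boundary is either a wall or is declared \emph{free}. Put
\[
\St[l_0,l_1]=S[l_0,l_1]-\sum_{\text{wall triangles}}v\Log f .
\]
If $2tl_1$ is a wall, then (S4) and \eqref{eq:euler} give
\begin{equation}\label{eq:glue}
\St[l_0,l_2]=\St[l_0,l_1]+\St[l_1,l_2]+\sum_{\text{height }2tl_1}\Bigl(\frac{\pi^2}{6}-\Li_2(1-f)\Bigr).
\end{equation}

\begin{lemma}\label{lem:indep}
If both boundaries are walls, $\St$ does not depend on the choice of $\tau$. If the upper boundary is free, $\St$ depends on that choice only through the values of $\tau$ at the corners of the free triangles.
\end{lemma}

\begin{proof}
Two choices differ by $2\pi\ii\nu$, where $\nu$ is integral, constant on each wall, and zero on the free triangles. By (S2), $\St$ changes by
\[
2\pi\ii\sum_{\text{wall triangles}}(\phi-\Log f)\,v(\nu)-2\pi^2\bil(\nu,\nu).
\]
The first term lies in $4\pi^2\Z$. The form $\bil$ is symmetric and integral on the lattice of such $\nu$, so it is enough to show that $\bil(\nu,\nu)$ is even on generators.

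There are two kinds of generators. The first is the indicator of the translates of one block that does not meet the boundary. The second is the indicator of all blocks along a wall with colors in one $\sigma^p$-orbit. No two nodes of an orbit are adjacent. So a cell contributes only if $V'$ or $V''$ lies in a supporting block of its own color. For the first kind there are either two such cells with $\phi=v=-1$, or one with $\phi=v=-2$. For the second kind they are triangles with $\phi=-2$ and $v=-1$. In all cases $\bil(\nu,\nu)$ is even.
\end{proof}

By (S1), each wall contributes the form $\theta=-\sum\Log f\,\dd v$ to $\dd\St$. Let $V$ be the apex of a wall triangle, and $V^*$ the omitted corner. By \eqref{eq:square},
\begin{equation}\label{eq:theta}
\Log f\,\dd v=\frac{\Log f}{1-f}\cdot\frac{D_i(V^*)\,\dd D_i(V)}{D_i(V')D_i(V'')}-\frac12\Log f\;\dd\log\bigl(D_i(V')D_i(V'')\bigr).
\end{equation}
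So $\theta$ is holomorphic even where $D_i(V)=0$. It also vanishes on any connected family along which $f\equiv1$, since there $D_i(V)\equiv0$ or $D_i(V^*)\equiv0$.

\begin{lemma}\label{lem:extend}
Let $(y,\xi)$ vary holomorphically over a connected complex manifold $Z$. Suppose that both boundaries are walls throughout, and that no minor in the strip vanishes identically. Then $\St$ extends to a holomorphic map $Z\to\C/4\pi^2\Z$, whose differential is the sum of the two forms $\theta$.
\end{lemma}

\begin{proof}
By Lemma \ref{lem:indep}, $\St$ is well defined off the zeros of the minors. Its differential extends to a closed holomorphic form on $Z$. On a small ball, $\St$ minus a primitive of this form is locally constant on the complement of a divisor, and that complement is connected.
\end{proof}

\subsection{The strip below height zero}

By Lemma \ref{lem:minor}(ii), the heights $0$ and $-2th^\vee$ are walls for small $\xi$. The strip between them contains minors that vanish at $\xi=0$. The next statement is the key to passing through it.

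For $y\in\Omega_p$ the monodromy is semisimple, and by (B) its fixed space in $\operatorname{Lie}G$ is conjugate to $\tor^{\sigma^p}$. So the pairs $(y,\xi)$ with $y\in\Omega_p$ form a vector bundle over $\Omega_p$. In its open subset where the two heights are walls, let $Z_p$ be the connected component containing the zero section.

\begin{proposition}\label{prop:block}
The function $\St[-h^\vee,0]$ extends holomorphically to $Z_p$. There is a constant $S_0\in\C/4\pi^2\Z$, depending only on $\g$, such that it equals $pS_0$ on the zero section.
\end{proposition}

\begin{proof}
For generic $y$ and $\xi=s\operatorname{Ad}(\kappa)\rho$, each minor is a finite sum of exponentials in $s$. The leading one has coefficient $D_i(g_j^{-1}\kappa)D_i(\kappa^{-1}g_k)\ne0$. So no minor vanishes identically on the bundle, and Lemma \ref{lem:extend} applies.

On the zero section, $f\equiv1$ on both walls. Since $\Omega_p$ is connected, $\St$ is constant there. Let $S_0$ be this constant for $p=1$. A generic point of $\mathcal Y_1$ lies in $\Omega_p$, and regarding an array of period $2$ as one of period $2p$ multiplies $\St$ by $p$. Letting $\xi\to0$ at such a point shows that the constant for $p$ is $pS_0$.
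\end{proof}

\begin{example}
Let $\g=\mathfrak{sl}_2$ and $p=1$. As $\xi\to0$, the values in the strip tend to $T_0=1$, $T_{-1}=0$ and $T_{-2}=-1$. Write $T_{-1}=e^s$ with $s\to-\infty$. The one square cell contributes $\pi^2/3+\pi\ii s+o(1)$, and the two triangles contribute $-\pi\ii s-\pi^2+o(1)$. So $S_0=-2\pi^2/3$, in agreement with \eqref{eq:S0} below.
\end{example}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proof}

In this section we allow $\ell\ge0$, and $np=tN$. Fix $y^0\in\mathcal Y_p$ whose monodromy is conjugate to $e^{2\pi\ii\mu/n}\sigma^p$ with $\mu\in\mathsf P_G^{\sigma^p}$, and put $\zeta=e^{2\pi\ii\mu}$. Minors at $y^0$ are allowed to vanish.

For $y$ in a small ball $\mathcal U$ around $y^0$, let $\xi(y)$ be the logarithm of $\zeta^{-1}M^n$ near $0$. It is fixed by $M$, and $\xi(y^0)=0$. Consider the pairs $(y,s\xi(y))$ with $|s|<2$. If $\mathcal U$ is small, the heights $-2th^\vee$, $0$, $2t\ell$ and $2tN$ are walls for all of them. The minors at $y^0$ do not depend on $s$, so \eqref{eq:theta} gives, for each wall,
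\begin{equation}\label{eq:small}
\int_{s=0}^{1}\theta\longrightarrow0\qquad(y\to y^0).
\end{equation}
By \eqref{eq:g} we also have
\begin{equation}\label{eq:translate}
D_i(j,k+2tN)\big|_{s=0}=\omega_i(\zeta)\,D_i(j,k)\big|_{s=1}.
\end{equation}
Take $s=0$. By Lemma \ref{lem:extend}, the functions $\St[0,N]$, $\St[\ell,N]$ and, for $\ell\ge1$, $\St[0,\ell]$ extend holomorphically to $\mathcal U$. We first evaluate $\St[0,N]$ at $y^0$, and then remove the contribution of $[\ell,N]$.

\subsection{The sum over $N$ rows}

\begin{proposition}\label{prop:full}
In $\C/4\pi^2\Z$,
\[
\St[0,N](y^0)+\frac{rp\pi^2}{6}=-\frac{2\pi^2(\mu,\mu)}{n}.
\]
\end{proposition}

\begin{proof}
Let $y\in\mathcal U$ be generic, with all minors of nonnegative height nonzero at $s=0$. Such $y$ are dense, by Lemma \ref{lem:generic} and Baire's theorem. Write $M=\kappa e^x\sigma^p\kappa^{-1}$. Then $\xi(y)=\operatorname{Ad}(\kappa)\eta$ with $\eta\in\tor^{\sigma^p}$, and
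\[
nx=2\pi\ii\mu'+\eta,\qquad\mu'\in\mathsf P_G^{\sigma^p},\qquad e^{2\pi\ii\mu'}=\zeta .
\]
Keep $y$ fixed and let $q$ be a large integer. At large heights choose
\[
\tau(j,k)=\chi^-(j)+\chi^+(k)+s\eta+O(e^{-\delta(k-j)}),
\]
as \eqref{eq:asym} allows. For the triangles at height $2tq$ with apex $V^-$,
\[
\tau(V^-)-\bar\tau=\tfrac12\bigl(\chi^-(j)-\chi^-(j-1)+\chi^+(k-1)-\chi^+(k)\bigr)+O(e^{-\delta q}).
\]
Summing over a period and using \eqref{eq:chi}, we get
\begin{equation}\label{eq:period}
\sum_{\text{these cells}}(\alpha_i,\eta')\,v=-(\eta',x)+O(e^{-\delta q})\qquad\text{for }\eta'\in\tor^{\sigma^p}.
\end{equation}

\emph{Step 1.} Let $R(s)=\St[0,q]$ for the pair $(y,s\xi(y))$, with free upper boundary. It is defined at $s=0$, and also at $s=1$ by \eqref{eq:translate}. On the free triangles, $\dd\phi=-(\alpha_i,\eta)\,\dd s$ up to an exponentially small error, by Cauchy's estimate. Integrate (S1) along a path from $0$ to $1$ in $|s|<2$ that avoids the zeros of the minors. Lemma \ref{lem:indep} and \eqref{eq:period} give
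\begin{equation}\label{eq:step1}
R(1)-R(0)=(\eta,x)+\int_0^1\theta+o(1)\qquad(q\to\infty),
\end{equation}
where $\theta$ belongs to the wall at height $0$.

\emph{Step 2.} Take $s=0$ and consider $S[q,q+N]$. On its squares $v$ is exponentially small and $\phi=O(q)$, so the squares contribute $o(1)$. Match the upper triangles with the lower ones by $k\mapsto k+2tN$. Up to exponentially small errors, matched cells have opposite values of $v$, and $\phi$ at the upper one equals $\phi$ at the lower one minus $(\alpha_i,nx)$. By \eqref{eq:period},
\[
S[q,q+N]=\frac n2(x,x)+o(1).
\]
Hence (S4) gives
\begin{equation}\label{eq:step2}
\St[0,q+N]=R(0)+\frac n2(x,x)+o(1).
\end{equation}

\emph{Step 3.} We have $\chi^+(k+2tN)=\chi^+(k)+\eta+2\pi\ii\mu'$. Start from the array on $[0,q]$ at $s=1$, translate it by $k\mapsto k+2tN$, and add $2\pi\ii\mu'$. By \eqref{eq:translate}, the result is an allowed array on $[N,q+N]$ at $s=0$, with the prescribed values on the free triangles. So (S3) and Lemma \ref{lem:indep} give $\St[N,q+N]=R(1)$.

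Apply \eqref{eq:glue} at height $2tN$, compare with \eqref{eq:step1} and \eqref{eq:step2}, and let $q\to\infty$. We obtain the exact identity
\begin{equation}\label{eq:exact}
\St[0,N](y)+\sum_{\text{height }2tN}\Bigl(\frac{\pi^2}{6}-\Li_2(1-f)\Bigr)=\frac n2(x,x)-(\eta,x)-\int_0^1\theta .
\end{equation}

\emph{Step 4.} Let $y\to y^0$. Then $\eta\to0$, because the values of the roots on $\eta$ are eigenvalues of $\operatorname{ad}\xi(y)$. We may change $x$ by $2\pi\ii\mathsf Q_G^{\sigma^p}$, so we may assume that it stays bounded. Along a subsequence, $\mu'$ is then constant. By \eqref{eq:small}, the identity \eqref{eq:exact} tends to the assertion with $\mu'$ in place of $\mu$.

It remains to compare $\mu'$ with $\mu$. The element $Me^{-\xi(y)/n}$ is conjugate to $e^{2\pi\ii\mu'/n}\sigma^p$ and tends to the monodromy of $y^0$. By (B), $\mu'=w\mu+n\operatorname{pr}(\beta)$ with $w\in W^{\sigma^p}$ and $\beta\in\mathsf Q_G$. Therefore
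\[
\frac{(\mu',\mu')-(\mu,\mu)}{n}=2(w\mu,\beta)+\sum_{k=0}^{n-1}(\beta,\sigma^{pk}\beta).
\]
The last sum comes from a symmetric integral form on $\mathsf Q_G$. This form is even on simple roots, since no orbit contains adjacent nodes. So the right side is even, and the proof is complete.
\end{proof}

\subsection{The sum over the restricted strip}

Let $y$ be as in the last proof. By \eqref{eq:translate} and (S3), $\St[\ell,N](y)$ equals $\St[-h^\vee,0]$ at the point $(y,\xi(y))$ of $Z_p$. By Proposition \ref{prop:block}, this is $pS_0$ plus the integrals of $\theta$ for the two walls. Hence \eqref{eq:small} gives
\begin{equation}\label{eq:tail}
\St[\ell,N](y^0)=pS_0 .
\end{equation}

We determine $S_0$ at level zero. Take $\ell=0$ and $p=1$, and let $y^0$ be the point given by Lemma \ref{lem:char} for $\Lambda=0$. Then $n=th^\vee$ and $\mu=-\rho$. Combine Proposition \ref{prop:full} and \eqref{eq:tail} with the Freudenthal--de Vries formula $12(\rho|\rho)=h^\vee\dim\g$. This gives
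\begin{equation}\label{eq:S0}
S_0=-\frac{\pi^2}{6}(\dim\g+r).
\end{equation}

Now let $\ell\ge1$ and let $p$ be arbitrary. Letting $y\to y^0$ in \eqref{eq:glue} at height $2t\ell$, we get
\[
\St[0,N](y^0)=\St[0,\ell](y^0)+pS_0+\frac{rp\pi^2}{6}.
\]
With Proposition \ref{prop:full} and \eqref{eq:S0}, this yields
\begin{equation}\label{eq:final}
\frac{6}{\pi^2}\St[0,\ell](y^0)\equiv p(\dim\g-r)-\frac{12(\mu,\mu)}{n}\pmod{24}.
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:A}]
By Lemma \ref{lem:central}, a level $\ell$ solution gives a point $y^0$ as above, with nonzero minors in $[0,\ell]$. The logarithms in \eqref{eq:S} form an array that vanishes at height $0$. At height $2t\ell$ it is a constant, which lies in $2\pi\ii\mathsf P_G^{\sigma^p}$ by \eqref{eq:top}. Thus $\Log f=0$ on both walls and $\phi=0$ on the lower one. It follows that $\St[0,\ell](y^0)$ is the sum \eqref{eq:S}, and \eqref{eq:final} is \eqref{eq:main}.
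\end{proof}

\subsection{The scaling dimensions}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Take $p=1$ and put $y(z)=y[-2\pi\ii(z+\rho)/tN]$. By \eqref{eq:TQ}, the minors at $y(z)$ are the $Q^{(a)}_m(z)$. By Lemma \ref{lem:char}, we may take $y^0=y(\Lambda)$, with $n=tN$ and $\mu=-(\Lambda+\rho)$.

Let $z$ be regular and near $\Lambda$, possibly equal to it, and allow any branches for $v^{(a)}_m$ and $w^{(a)}$. Define $\tau^{(a)}_m$ for $0\le m\le\ell_a$ by
\[
\tau^{(a)}_0=0,\qquad\tau^{(a)}_{m-1}-2\tau^{(a)}_m+\tau^{(a)}_{m+1}=v^{(a)}_m,\qquad\tau^{(a)}_{\ell_a-1}-\tau^{(a)}_{\ell_a}=w^{(a)} .
\]
These are logarithms of the $Q^{(a)}_m(z)$. They form an array on $[0,\ell]$ with constant value $\tau_*=\sum_a\tau^{(a)}_{\ell_a}\alpha_a$ on the upper wall. Summation by parts gives
\begin{equation}\label{eq:parts}
\sum_mmv^{(a)}_m+\ell_aw^{(a)}=-\tau^{(a)}_{\ell_a},\qquad\text{so}\quad\tau_*=-2\pi\ii\lambda(z).
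\end{equation}
If $z=\Lambda$, then $e^{\tau_*}=e^{-2\pi\ii\Lambda}$ by \eqref{eq:top}, and hence $\lambda(\Lambda)\in\Lambda+\mathsf Q$.

Extend $m\mapsto\tau^{(b)}_m$ piecewise linearly to real $m\in[0,\ell_b]$. Then
\[
\tau^{(b)}_m=\frac{m}{\ell_b}\tau^{(b)}_{\ell_b}-\sum_k\Bigl(\min(m,k)-\frac{mk}{\ell_b}\Bigr)v^{(b)}_k .
\]
The form of $R^{ab}_m$ in \eqref{eq:T} shows that, for $1\le m\le\ell_a$,
\[
\phi^{(a)}_m=-\sum_bt_a(\alpha_a|\alpha_b)\,\tau^{(b)}_{t_bm/t_a}=\sum_{b,k}K^{mk}_{ab}v^{(b)}_k-\frac m\ell(\alpha_a|\tau_*).
\]
In particular, $\phi^{(a)}_{\ell_a}=-t_a(\alpha_a|\tau_*)$. Using \eqref{eq:parts}, we find
\[
\sum_{a,m,b,k}K^{mk}_{ab}v^{(a)}_mv^{(b)}_k=\sum_a\sum_{m=1}^{\ell_a-1}\phi^{(a)}_mv^{(a)}_m+\sum_a\phi^{(a)}_{\ell_a}w^{(a)}-\frac{(\tau_*|\tau_*)}{\ell}.
\]
The first two sums on the right make up $\bil(\tau,\tau)$. Therefore
\[
c(z)\equiv\frac6{\pi^2}S[0,\ell]+\frac{12(\lambda(z)|\lambda(z))}{\ell}\pmod{24}.
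\]
Substitute this into \eqref{eq:KN} and use $12(\rho|\rho)=h^\vee\dim\g$ again. The result is
\begin{multline}\label{eq:N}
24\,\mathcal N(z)\equiv\dim\g-r-\frac{12(z+\rho|z+\rho)}{N}\\
-\frac{6}{\pi^2}\Bigl(\St[0,\ell](y(z))+\sum_aw^{(a)}\Log f^{(a)}_{\ell_a}\Bigr)\pmod{24}.
\end{multline}
Here $(\mu,\mu)/n=(\Lambda+\rho|\Lambda+\rho)/N$. If $\Lambda$ is regular and $z=\Lambda$, then $f^{(a)}_{\ell_a}=1$, and the right side of \eqref{eq:N} vanishes modulo $24$ by \eqref{eq:final}. This proves the regular case, for all branches.

Finally, let $\Lambda$ be singular and use the principal branches. As $z\to\Lambda$, we have $f^{(a)}_{\ell_a}\to1$, while $Q^{(a)}_{\ell_a}$ tends to a nonzero limit. Moreover,
\[
\Log f^{(a)}_{\ell_a}=O\bigl(|Q^{(a)}_{\ell_a-1}|\bigr),\qquad w^{(a)}=O\bigl(1+\bigl|\log|Q^{(a)}_{\ell_a-1}|\bigr|\bigr).
\]
So $w^{(a)}\Log f^{(a)}_{\ell_a}\to0$, whether or not $Q^{(a)}_{\ell_a-1}(\Lambda)$ vanishes. Since $\St[0,\ell]$ is continuous at $y^0$, \eqref{eq:final} and \eqref{eq:N} show that the distance from $\mathcal N(z)$ to $\Z$ tends to $0$.

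The characters are Laurent polynomials in the local coordinates $e^{-2\pi\ii(\Lambda_a|z+\rho)/N}$. So the regular points of a small ball around $\Lambda$ split into finitely many connected semialgebraic sets, on each of which all the principal logarithms are continuous. On each of these sets, $\mathcal N$ is continuous and stays within $1/3$ of $\Z$, hence within $1/3$ of one integer. Thus $\mathcal N$ is bounded near $\Lambda$, and Theorem \ref{thm:B} follows.
\end{proof}

\end{document}
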